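\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{disc}[thm]{Discussion}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\NS}{NS}
\numberwithin{equation}{section}

\begin{document}
\title[Codes of large degree]{Codes of large degree from varieties with Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Little and Schenck bounded the minimum distance of the degree $s$ evaluation code on a surface over $\F_q$ whose hyperplane class generates the N\'eron-Severi group, for $q$ large in terms of $s$. Later work gives the correct leading term for $s$ up to about $\sqrt q$. We prove a bound for all $q$, all $s$ and all dimensions. It has the correct leading term whenever $s=o(q)$, and for surfaces its error term has the best possible order. Over prime fields we prove the Little-Schenck inequality itself for $s$ up to a constant multiple of $q$. We also show that the inequality fails on a Del Pezzo surface for $s$ slightly above $q/3$, and already for $s$ near $q^{4/5}$ when $q$ is a fifth power.
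\end{abstract}

\maketitle

\section{Introduction}

Our notation for codes follows \cite{ls}. Let $q=p^f$, and let $X\subset\PP^r$ be an absolutely irreducible variety over $\F_q$ of dimension $\nu\ge2$ and degree $\delta$, with hyperplane class $H$. Evaluating the forms of degree $s$ at the $n=|X(\F_q)|$ rational points gives a code $C(X,s,\F_q)$, whose minimum distance we call $d_s$. Let $z_s$ be the largest number of zeroes in $X(\F_q)$ of a form of degree $s$ over $\F_q$ that does not vanish on $X$. Then $n-d_s\le z_s$, with equality if $z_s<n$. The codes from projective spaces and quadric surfaces are well understood \cite{se,cd}, and we assume $\delta\ge3$ throughout.

Zarzar \cite{z} and Voloch-Zarzar \cite{vz} proposed using surfaces of small Picard number, on which a curve cannot have many components. For a smooth surface with $\NS(X)=\ZZ H$ and sectional genus $\pi$, Little and Schenck \cite[Theorems 3.3, 3.5]{ls} obtained $n-d_1\le q+1+\pi\lfloor2\sqrt q\rfloor$ and, for $q$ sufficiently large,
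\begin{equation}\label{LS}
n-d_s\le s(n-d_1).
\end{equation}
They left open how large $q$ must be, and asked what happens in higher dimensions.

Aubry, Berardini, Herbaut and Perret \cite[\S4.1]{abhp} proved $n-d_s\le s(q+1+\pi\lfloor2\sqrt q\rfloor)$ for $s$ up to about $\sqrt q/\delta$. Their argument rests on the Weil bound, and for larger $s$ it gives about $\delta s^2\sqrt q$. For all $s$ one has $n-d_s\le\delta s(q+1)$; see \cite{clp}. For surfaces in $\PP^3$, Berardini and Nardi \cite{bn} gain a factor of about $2$ on this, under hypotheses on the surface and on the curves involved. To our knowledge, the leading term of $n-d_s$ has not been determined for $s$ much larger than $\sqrt q$.

We determine it for all $s=o(q)$. Suppose that $X$ is smooth and $\NS(X)=\ZZ H$; the weaker condition in Definition~\ref{P} is enough. For surfaces we prove (Corollary~\ref{main}) that
\begin{equation}\label{new}
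n-d_s\le s\bigl(\sqrt q+\delta^2\sqrt s\bigr)^2\qquad\text{for all $q$ and $s$.}
\end{equation}
In any dimension we prove (Theorem~\ref{high}) that
$$n-d_s\le sq^{\nu-1}\bigl(1+c\sqrt{s/q}\bigr),\qquad c=c(r,\delta).$$
Unions of hyperplane sections show that the leading term $sq^{\nu-1}$ is correct.

One would like to have \eqref{LS} itself in the same range. When every curve of degree $\delta$ is a hyperplane section, we prove it for $s\le p^{\lceil f/2\rceil}/(400\delta^5)$ (Theorem~\ref{range}). Over prime fields this range is linear in $q$, and it is best possible up to the constant. Over other fields the linear range is false: Theorem~\ref{counter} gives codewords on a smooth Del Pezzo surface with $sq+(2+o(1))s\sqrt{sq}$ zeroes and $s=o(q)$. Thus the term of order $s\sqrt{sq}$ in \eqref{new} cannot be removed.

We use the method of St\"ohr and Voloch \cite{sv}, whose usual difficulty is that a curve may be Frobenius nonclassical. We show that if this happens too early, a curve of degree less than $\delta$ appears on $X$ over a function field, and the hypothesis on $\NS(X)$ forbids this. The tool that produces the curve is the theory of maximal growth of Hilbert functions, as developed by Bigatti, Geramita and Migliore \cite{bgm}.

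The two ingredients are set up in \S2 and applied to surfaces in \S3. The counterexamples are in \S4, and \S5 treats higher dimensions.

\section{General observations on finite schemes and curves}

Varieties and curves are reduced unless we say otherwise, but they may be singular. We need only the following consequence of the hypothesis in \cite{ls}.

\begin{defn}\label{P}
The variety $X$ has \emph{property} (P) if $\delta$ divides the degree of every subvariety of codimension one defined over $\F_q$.
\end{defn}

This holds when $X$ is smooth and $H$ generates $\NS(X)$ modulo torsion. Three standard facts will be used repeatedly.
\begin{itemize}
\item[(a)] An algebraic set over $\overline\F_q$ of dimension at most $a$, whose components have total degree $d$, has at most $d(q^a+\cdots+q+1)$ rational points \cite{lr}. If a variety of dimension $a$ and degree $d$ is irreducible over $\F_q$ but not absolutely irreducible, its rational points lie on two conjugate components. By B\'ezout's theorem there are at most $\frac14d^2(q^{a-1}+\cdots+1)$ of them.
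\item[(b)] An absolutely irreducible curve $C$ of degree $d$ has arithmetic genus $p_a\le\frac12(d-1)(d-2)$, and $\bigl||C(\F_q)|-q-1\bigr|\le2p_a\sqrt q$ by \cite{ap}.
\item[(c)] An absolutely irreducible variety of degree $d$ is the zero set of the forms of degree $d$ vanishing on it. These forms generate its ideal locally at each smooth point \cite{mu}.
\end{itemize}

Our first proposition says that a short finite scheme which fails to impose independent conditions is largely contained in a curve of small degree. The mechanism comes from \cite{bgm}. We give a full proof because we need nonreduced schemes over imperfect fields.

We use a special case of the theorems of Macaulay and Gotzmann \cite[Theorems 4.2.10, 4.3.3]{bh}. Let $B$ be the quotient of a polynomial ring by a homogeneous ideal, and suppose that $c=\dim B_j\le j$. Then $\dim B_{j+1}\le c$. If equality holds and the ideal is generated in degrees at most $j$, then $\dim B_i=c$ for all $i\ge j$.

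\begin{prop}\label{CB}
Let $K$ be an infinite field, and let $b\ge e\ge1$ and $t\ge b+e-2$. Let $W\subset\PP^r_K$ be a finite scheme with
$$\len W\le te-(e-1)(e-2)+1$$
that does not impose independent conditions on forms of degree $t$. Then there is a subscheme $D\subset\PP^r_K$ of pure dimension one and degree less than $e$, without embedded points, such that
\begin{itemize}
\item[(i)] every form of degree $b$ vanishing on $W$ vanishes on $D$;
\item[(ii)] $\len(W\cap D)>b$.
\end{itemize}
\end{prop}

\begin{proof}
Let $I\subset R=K[x_0,\ldots,x_r]$ be the saturated ideal of $W$. There are finitely many ideals $(I_{\le j})$, and $I$ is one of them. Choose a linear form $\ell$ outside all their associated primes, apart from the irrelevant ideal. Put $h_j=\dim(R/(I,\ell))_j$. Then $\sum_jh_j=\len W$, and the failure in degree $t$ means that $h_{t+1}\ge1$.

We claim that $1\le h_j=h_{j+1}<e$ for some $j\ge b$. Suppose not. If $b\le j\le t$ and $h_j<e$, Macaulay's theorem then gives $h_j>h_{j+1}$. By descending induction, $h_j\ge\min(e,t+2-j)$ for $b\le j\le t+1$. In particular $h_b\ge e$. Macaulay's theorem now forces $h_j\ge\min(j+1,e)$ for $j<b$. Hence
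$$\len W\ge\sum_{j=0}^{t+1}\min(j+1,e,t+2-j)=te-(e-1)(e-2)+2,$$
which is a contradiction.

Fix such a $j$, and put $c=h_j$ and $J=(I_{\le j})$. The ring $R/(J,\ell)$ has dimension $c$ in degree $j$ and at least $c$ in degree $j+1$. By Macaulay and Gotzmann it has dimension $c$ in every degree $i\ge j$. By the choice of $\ell$, the scheme $V$ defined by $J$ has dimension one and degree $c$. Let $D$ be the union of its one-dimensional primary components. Then (i) holds.

For (ii), let $\cI$ be the ideal sheaf of $V$. The scheme $\Gamma=V\cap\{\ell=0\}$ has length $c$, so it imposes $c$ conditions on forms of each degree $i\ge j$. Its ideal therefore agrees with $(J,\ell)$ in these degrees. Consequently the sequence
$$0\to\cI(i-1)\xrightarrow{\ \ell\ }\cI(i)\to\cI_{\Gamma/\{\ell=0\}}(i)\to0$$
is exact on global sections for $i\ge j$, and $H^1(\cI(i-1))$ injects into $H^1(\cI(i))$. Serre vanishing gives $H^1(\cI(j))=0$. Thus every section of $\cO_V(j)$ comes from a form, and since $I_j=J_j$, restriction of these sections to $W$ is injective.

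Let $\lambda$ be the length of the kernel of $\cO_V\to\cO_D$. Projecting $D$ onto a line shows that $h^0(\cO_D(j))\ge j+1$. Hence
$$\len W\ge h^0(\cO_V(j))\ge\lambda+j+1.$$
Since $W\subset V$, we also have $\len W-\len(W\cap D)\le\lambda$. This proves (ii).
\end{proof}

Now let $C\subset\PP^r$ be an absolutely irreducible curve of degree $d$ over $\F_q$, and let $K=\F_q(C)$. The generic point of $C$ defines a smooth point $x\in C(K)$. Raising its coordinates to the $q$th power gives a second point $y\in C(K)$. We write $Z_m$ for the subscheme of $C_K$ of length $m$ supported at $x$, and we set $W_m=Z_m\cup\{y\}$. In these terms the St\"ohr-Voloch theorem reads as follows.

\begin{prop}\label{SV}
Let $m\ge\max(2,t)$. If $W_m$ imposes independent conditions on forms of degree $t$, then
\begin{equation}\label{svb}
|C(\F_q)|\le(m-1)(p_a(C)-1)+\frac{(q+m)td}{m}\le\frac{qtd}{m}+\frac{md^2}{2}.
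\end{equation}
\end{prop}

\begin{proof}
Dehomogenize the monomials of degree $t$ to obtain functions $\varphi\in K$. The restriction of $\varphi$ to $Z_m$ is given by its Hasse derivatives $D^{(0)}\varphi,\ldots,D^{(m-1)}\varphi$ with respect to a separating variable, and its value at $y$ is $\varphi^q$. So there are $m+1$ monomials for which
$$\det\bigl(\varphi_j^q,\ D^{(0)}\varphi_j,\ \ldots,\ D^{(m-1)}\varphi_j\bigr)_{0\le j\le m}\ne0.$$
On the normalization $\widetilde C$, of genus $g$, they define a linear system of dimension $m$ and degree at most $td$, with Frobenius orders $0,1,\ldots,m-1$. For such a system, \cite[Theorem 2.13]{sv} states that
$$|\widetilde C(\F_q)|\le(m-1)(g-1)+(q+m)td/m.$$
The curve $C$ has at most $p_a(C)-g$ singular points, so the first inequality follows. The second uses $t\le m$ and $p_a(C)-1\le\frac12d(d-3)$.
\end{proof}

\section{Bounds for surfaces with Picard number one}

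In this section $X$ is a surface.

\subsection{A bound for all $q$ and $s$}

We begin with a statement that needs no hypothesis on the Picard number.

\begin{thm}\label{curves}
Let $e$ be the least degree of a curve on $X$ defined over $\F_q$, and put $\gamma=(e-1)(e-2)$. Let $t\ge\delta+e-2$ and $m=te-\gamma$. Then \eqref{svb} holds for every absolutely irreducible curve $C\subset X$ over $\F_q$. Moreover, every curve $C\subset X$ of degree $d$ over $\F_q$ satisfies
\begin{equation}\label{anycurve}
|C(\F_q)|\le\frac{qd}{e}+d\sqrt{2eqd}+\delta e\,d^2.
\end{equation}
\end{thm}

\begin{proof}
Note that $e\le\delta$ and $m\ge t\ge2$. Let $C$ be absolutely irreducible. If $\widetilde C$ has no rational point, then its genus is positive and $|C(\F_q)|\le p_a(C)-1$, so \eqref{svb} holds. We may therefore assume that $\widetilde C$ has a rational point.

Suppose that $W_m$ does not impose independent conditions in degree $t$. Proposition~\ref{CB}, with $b=\delta$, gives a curve over $K$ of degree less than $e$. By part (i) and fact (c), its support lies in $X_K$. Take an irreducible component of the support. Its closure in $\widetilde C\times X$ is flat over $\widetilde C$. The fiber over a rational point of $\widetilde C$ is then a one-dimensional subscheme of $X$, defined over $\F_q$, of degree less than $e$. This contradicts the definition of $e$. So Proposition~\ref{SV} applies, and \eqref{svb} holds.

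For an arbitrary $C$, we add the bounds for its $\F_q$-irreducible components, using fact (a) for those that are not absolutely irreducible. Since $te=m+\gamma$, this gives
$$|C(\F_q)|\le\frac{qd}{e}\Bigl(1+\frac\gamma m\Bigr)+\frac{md^2}{2}.$$
The admissible values of $m$ form a progression with difference $e$ and first term $\delta e+e-2\le2\delta e$. One of them therefore lies between $\mu=\sqrt{2\gamma q/(ed)}$ and $\mu+2\delta e$. For this value the right side is at most $qd/e+\mu d^2+\delta ed^2$. As $\gamma\le e^2$, we obtain \eqref{anycurve}.
\end{proof}

\begin{cor}\label{main}
If $X$ has property {\rm(P)}, then for all $q$ and $s$,
$$n-d_s\le z_s\le sq+\sqrt2\,\delta^2s\sqrt{sq}+\delta^4s^2\le s\bigl(\sqrt q+\delta^2\sqrt s\bigr)^2.$$
\end{cor}

\begin{proof}
Apply \eqref{anycurve} with $e=\delta$ and $d\le s\delta$.
\end{proof}

There is a matching lower bound, valid in every dimension. Take a pencil of hyperplanes over $\F_q$, none containing $X$, and choose $s$ of its $q+1$ members at random. Each rational point is covered with probability at least $s/(q+1)$. Hence
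\begin{equation}\label{lower}
z_s\ge\frac{sn}{q+1}\qquad(s\le q+1).
\end{equation}

\begin{exm}
On a particular surface it is better to use the first inequality in \eqref{svb}. Let $X$ be a smooth cubic surface of Picard number one. A curve in the class $\sigma H$ has $p_a-1=\frac32\sigma(\sigma-1)$. Summing over components gives
$$z_s\le s(q+m)\Bigl(1+\frac2m\Bigr)+\frac32(m-1)s(s-1)\qquad(m=10,13,16,\ldots).$$
Take $q=2^{16}$, $s=300$ and $m=19$. Together with \eqref{lower} and $n\ge(q-1)^2$, this yields
$$1.96\cdot10^7<n-d_s<2.42\cdot10^7.$$
The upper bounds from \cite{abhp} and \cite{clp} are about $6.9\cdot10^7$ and $5.9\cdot10^7$.
\end{exm}

\subsection{The range of the Little-Schenck inequality}

Let $M$ be the largest number of rational points on a curve of degree $\delta$ in $X$ defined over $\F_q$.

\begin{thm}\label{range}
Suppose that $X$ has property {\rm(P)} and has an absolutely irreducible hyperplane section over $\F_q$, where $q=p^f$. If
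$$s\le\frac{p^{\lceil f/2\rceil}}{400\,\delta^5},$$
then $n-d_s\le z_s\le sM$.
\end{thm}

\begin{proof}
We may assume $s\ge2$. Then $q\ge800\delta^5$, and fact (b) gives $M\ge q+1-\delta^2\sqrt q\ge\frac23q$. It suffices to show that an $\F_q$-irreducible curve $C\subset X$ of degree $\sigma\delta$, with $2\le\sigma\le s$, has at most $\frac23\sigma q$ rational points. By fact (a) we may assume that $C$ is absolutely irreducible.

Put $a=8\delta$. If $\sigma\le a$, then $q\ge400\delta^5\sigma$ gives $\sigma\delta^2\le\sqrt{q/50}$. By fact (b),
$$|C(\F_q)|\le q+1+\sigma^2\delta^2\sqrt q\le\frac{\sigma q}2+1+\frac{\sigma q}{7}\le\frac23\sigma q.$$

Now let $\sigma>a$. Let $A_t$ be the set of orders of vanishing at $x$ of the nonzero restrictions to $C_K$ of forms of degree $t$ over $K$. This is the order sequence, in the sense of \cite{sv}, of the linear system cut out on $C$ by these forms. We have $\{0,1\}\subset A_1$ and $A_t+A_{t'}\subset A_{t+t'}$. We also use the $p$-adic criterion \cite[Corollary 1.9]{sv}: if $i\in A_t$ and $p\nmid\binom i{i'}$, then $i'\in A_t$.

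Since $\deg C>a\delta$, a form of degree $a$ vanishing on $C$ vanishes on $X$. Projecting $X$ onto a plane therefore shows that $|A_a|\ge\binom{a+2}2>32\delta^2$. Let $I$ be the least element of $A_a$ with $I\ge32\delta^2$, and put $j=\lceil f/2\rceil-1$. Then $I\le a\sigma\delta<p^{j+1}$. If $I\ge p^j$, then $p\nmid\binom I{p^j}$ by Lucas's theorem, so $I-p^j\in A_a$. By the minimality of $I$, in all cases
$$I<32\delta^2+p^j\le33\delta^2p^j.$$

Set $m=4\delta I$ and $t=2I$. Every integer $0\le i<m$ can be written as $uI+v$ with $0\le u<4\delta$ and $0\le v<I$. It lies in $A_{ua+v}$, and $ua+v<32\delta^2+I\le t$. Hence $A_{t-1}$ contains $0,\ldots,m-1$, so $Z_m$ imposes independent conditions in degree $t-1$. Multiplying by a linear form that vanishes at $y$ but not at $x$, we see that $W_m$ imposes independent conditions in degree $t$. Proposition~\ref{SV} gives
$$|C(\F_q)|\le\frac{\sigma q}2+66\,\delta^5\sigma^2p^j\le\frac{\sigma q}2+\frac{66}{400}\,\sigma p^{2j+1}\le\frac23\sigma q,$$
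because $2j+1\le f$.
\end{proof}

\begin{remark}
We have $M=n-d_1$ when $z_1<n$ and every curve of degree $\delta$ on $X$ over $\F_q$ is a hyperplane section. The second condition is implicit in the proof of \eqref{LS} in \cite{ls}. It holds for smooth surfaces in $\PP^3$ and for anticanonical Del Pezzo surfaces, provided that $\NS(X)=\ZZ H$. For every smooth surface with $\NS(X)=\ZZ H$ one has $M\le q+1+\pi\lfloor2\sqrt q\rfloor$ by \cite[\S2.3]{abhp}.

For odd $f$, Theorem~\ref{range} enlarges the order of the range in \cite{abhp} by a factor $\sqrt p$. For even $f$ and smooth $X$ it does not improve that range.
\end{remark}

\section{Picard number one is not enough when $s$ is large}

Our examples live on two non-split toric surfaces, whose codes with $s=1$ were studied by Koshelev \cite{k1,k2} and, in the smooth case, in \cite{bl}. We obtain curves with many points by pulling back a curve over a subfield under a norm map. For plane curves this is a known source of Frobenius nonclassical examples \cite{gv,ab}.

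\subsection{Two toric surfaces}

Let $\Lambda=\ZZ[e^{2\pi i/3}]\subset\mathbb C$, and let $T$ be the torus with characters $\chi^u$, $u\in\Lambda$. For $w\in\{3,6\}$, let $P_w$ be the convex hull of the $w$th roots of unity. The characters indexed by $P_w\cap\Lambda$ embed $T$ in $\PP^w$. The closure $X_w$ has degree $w$ and sectional genus one. The surface $X_3$ is the normal cubic $x_1x_2x_3=x_0^3$, and $X_6$ is the smooth Del Pezzo surface of degree $6$. The boundary $X_w\setminus T$ is a hyperplane section consisting of a cycle of $w$ lines. On $T$, the forms of degree $s$ give the span of the $\chi^u$ with $u\in sP_w\cap\Lambda$.

For $\lambda\in\Lambda$, define the endomorphism $[\lambda]$ of $T$ by $\chi^u\circ[\lambda]=\chi^{\lambda u}$. If $\lambda$ is prime to $p$, then $[\lambda]$ is surjective on $\overline\F_q$-points and its kernel has order $|\lambda|^2$.

Fix a primitive $w$th root of unity $\eta$. Since $[\eta]$ permutes the coordinates of $\PP^w$, there is a form of $X_w\subset\PP^w$ over $\F_q$ whose Frobenius endomorphism is $[q\eta]$. From now on $X_w$ denotes such a form. It remains of this type over any extension of degree prime to $w$.

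Frobenius permutes the $w$ boundary lines cyclically, and also their $w$ intersection points. So every closed point of the boundary has degree divisible by $w$. It follows that $X_w(\F_q)=\ker[q\eta-1]$. Intersecting a curve with the boundary shows that $X_w$ has property (P). In fact $\NS(X_6)=\ZZ H$ by \cite[\S3]{bl}. For both surfaces
\begin{equation}\label{d1}
n-d_1\le M\le q+1+2\sqrt q,
\end{equation}
by facts (a) and (b) if $w=3$, and by \cite[Theorem 3.3]{ls} if $w=6$.

The next statement is close to results of \cite{k1,k2}. We include a short proof.

\begin{prop}\label{ell}
Let $E$ be an elliptic curve over $\F_Q$, with $Q\ge5$. Then $E$ is isomorphic to a hyperplane section of $X_6$ over $\F_Q$. If $E$ has a rational point of order $3$, the same holds for $X_3$.
\end{prop}

\begin{proof}
Let $n_i$, $i\in\ZZ/w$, be the primitive inner normals of $P_w$, numbered so that Frobenius takes the $i$th boundary line to the next one. If $u$ is a vertex, the sequence $\langle u,n_i\rangle$ is a cyclic shift of $(2,-1,-1)$ for $w=3$, and of $(1,1,0,-1,-1,0)$ for $w=6$. The vertices generate $\Lambda$.

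Let $F$ be the Frobenius endomorphism of $E$. For $w=3$, choose a point $R$ such that $FR-R$ is a rational point of order $3$. For $w=6$, let $R=A+B$ with $A\in E(\F_{Q^2})\setminus E(\F_Q)$ and $B\in E(\F_{Q^3})\setminus E(\F_Q)$. These points exist by the Hasse bound. In both cases the $R_i=F^iR$ form an orbit of length $w$, and by the group law the divisor $\sum_i\langle u,n_i\rangle R_i$ is principal for every $u\in\Lambda$.

Consider the maps $\iota\colon E\setminus\{R_i\}\to T$ for which $\chi^u\circ\iota$ has this divisor for all $u$. They form a principal homogeneous space under $T$, defined over $\F_Q$. By Lang's theorem one of them is defined over $\F_Q$. It extends to a map $E\to X_w$ that pulls $H$ back to $\sum R_i$, which has degree $w$. By property (P) it is birational onto a curve of degree $w$. Since $h^0(\sum R_i)=w$, this curve lies in a hyperplane, so it is a hyperplane section. Its arithmetic genus is one, so it is isomorphic to $E$.
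\end{proof}

\subsection{Codewords of small weight}

\begin{thm}\label{counter}
\begin{itemize}
\item[(i)] On $X_6$ over any $\F_q$, if $\frac13(\sqrt q+1)^2\le s\le\frac12(q-1)$, then
$$n-d_s\ge3s(s+1)>s(n-d_1).$$
\item[(ii)] Let $k\ge2$ be prime to $w$, and put $q=Q^k$ and $s=(q-1)/(Q-1)$. On $X_w$ over $\F_q$, as $Q\to\infty$,
$$n-d_s\ge sq+(2-o(1))\,s\sqrt{sq}.$$
For large $Q$ we have $n-d_s>sM\ge s(n-d_1)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Two points of $sP_6\cap\Lambda$ differ by at most $2s<|q\eta-1|$ in absolute value. They therefore give distinct characters of $\ker[q\eta-1]$. So the code has dimension $|sP_6\cap\Lambda|=3s^2+3s+1$, and the Singleton bound gives $n-d_s\ge3s(s+1)$. Now compare with \eqref{d1}.

(ii) Regard $X_w$ as defined over $\F_Q$, with Frobenius $[\phi]$, where $\phi=Q\eta$. Every integer of absolute value at most $2\sqrt Q$ and prime to $p$ is the trace of an elliptic curve over $\F_Q$ \cite[Theorem 4.1]{wa}. So there is a curve $E$ for which $|E(\F_Q)|$ is divisible by $3$ and equal to $Q+2\sqrt Q+O(1)$. By Proposition~\ref{ell}, $E$ is cut out by a function $G=\sum_{u\in P_w\cap\Lambda}c_u\chi^u$ defined over $\F_Q$.

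Let $\alpha=1+\phi+\cdots+\phi^{k-1}$. Since $\phi P_w=QP_w$, we have $\alpha P_w\subset sP_w$. Hence $G\circ[\alpha]=\sum c_u\chi^{\alpha u}$ is given by a form of degree $s$ over $\F_Q$. Since $\alpha(\phi-1)=\phi^k-1$, the map $[\alpha]$ sends $T(\F_q)$ onto $T(\F_Q)$, with fibers of size $|\alpha|^2$. The number of zeroes of the resulting codeword is therefore
\begin{equation}\label{count}
\frac{|\phi^k-1|^2}{|\phi-1|^2}\,|E(\F_Q)|=Q^{2k-1}\Bigl(1+\frac2{\sqrt Q}+O\Bigl(\frac1Q\Bigr)\Bigr).
\end{equation}
This is less than $n$ for large $Q$, so the codeword is nonzero. Both $sq$ and $s(q+1+2\sqrt q)$ equal $Q^{2k-1}(1+O(1/Q))$, while $s/q=Q^{-1}(1+O(1/Q))$. The assertions follow from \eqref{count} and \eqref{d1}.
\end{proof}

\begin{exm}
Take $w=6$, $Q=7$, $k=5$, and the curve $y^2=x^3+3$, which has $13$ points over $\F_7$. Then $q=16807$ and $s=2801$. The codeword has $13(q^2-q+1)/43=85\,394\,413$ zeroes, whereas $s(n-d_1)\le47\,804\,667$.
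\end{exm}

\begin{disc}
Part (i) shows that for prime $q$ the range in Theorem~\ref{range} is optimal up to the constant. Part (ii) with $w=6$ shows that the term $s\sqrt{sq}$ in Corollary~\ref{main} has the right order, even for a smooth surface with $\NS(X)=\ZZ H$. For $k=5$ it also shows that \eqref{LS} can fail with $s\sim q^{4/5}$. Finally, for $w=3$ and $k=2$ the failure occurs at $s=\sqrt q+1$. So for square $q$ the range in Theorem~\ref{range} is again optimal up to the constant, if normal surfaces are allowed.
\end{disc}

\section{Varieties of higher dimension}

Now let $X$ have any dimension $\nu\ge2$ and have property (P). We cut $X$ down to surfaces by linear spaces. Corollary~\ref{main} does not apply to the slices, because many of them may contain curves of small degree over $\F_q$. We show instead that the generic slice contains no such curve, and we pass this information to most rational slices by means of a polynomial of controlled degree.

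Let $Y\subset X$ be an absolutely irreducible subvariety of codimension one over $\F_q$. We work in an affine chart $x_0=1$ that meets $Y$. For a point $P$ of this chart and vectors $u_1,\ldots,u_{\nu-2}$, let $L(P,u)$ be the linear space defined by the equations $u_i\cdot(x-P)=0$.

\begin{prop}\label{slice}
Let $P$ be the generic point of $Y$, let the entries of the $u_i$ be indeterminates, and put $K=\F_q(Y)(u)$. Then every curve over $K$ in $X_K\cap L(P,u)$ has degree divisible by $\delta$.
\end{prop}

\begin{proof}
A subvariety of codimension one in $X_{\F_q(Y)}$ extends to a flat family over a dense open subset of $Y$. By the Lang-Weil estimate, this subset has a closed point of degree $a$ prime to $\delta$. The fiber over that point pushes forward to a cycle on $X$ whose degree is $a$ times the original degree. So property (P) persists over $\F_q(Y)$.

Next let $X'$ be an irreducible variety of dimension at least $3$, over any field, with $P$ as a rational point. The pairs $(x,u_1)$ with $x\in X'\setminus\{P\}$ and $u_1\cdot(x-P)=0$ form a vector bundle over $X'\setminus\{P\}$. Every cycle on this bundle is rationally equivalent to the pullback of a cycle on the base \cite[Proposition 1.9]{fu}. The generic fiber of the bundle over the space of vectors $u_1$ is $X''\setminus\{P\}$, where $X''$ is the generic hyperplane section of $X'$ through $P$. Thus $X''$ is irreducible, and $P$ has codimension at least $2$ in it. It follows that every cycle of codimension one on $X''$ is rationally equivalent to the hyperplane section of such a cycle on $X'$, and has the same degree. We apply this $\nu-2$ times.
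\end{proof}

Put $\gamma=(\delta-1)(\delta-2)$ and $m_0=\delta^3-\gamma$. Call a smooth point of a curve \emph{ordinary} if the subscheme of length $m_0$ of the curve at that point imposes independent conditions on forms of degree $\delta^2$. This is an open condition.

\begin{prop}\label{ord}
Let $C\subset\PP^r$ be an absolutely irreducible curve of degree $d$ over $\F_q$ with an ordinary point. If $t\ge\delta m_0+\delta-2$ and $m=t\delta-\gamma$, then
$$|C(\F_q)|\le\frac{qd}\delta\Bigl(1+\frac\gamma m\Bigr)+\frac{md^2}2.$$
\end{prop}

\begin{proof}
By Proposition~\ref{SV}, it suffices to show that $W_m$ imposes independent conditions in degree $t$. If it does not, Proposition~\ref{CB} with $e=\delta$ and $b=\delta m_0$ gives a scheme $D$ of degree less than $\delta$ with $\len(Z_m\cap D)\ge\delta m_0$.

Pass to an algebraically closed field, and let $D'$ be the reduction of $D$. Since $D$ has no embedded points and all its multiplicities are less than $\delta$, we have $\cI_{D'}^{\,\delta}\subset\cI_D$. Hence $Z_{m_0}\subset D'$. But the forms of degree $\delta^2$ restrict on $D'$ to a space of dimension at most $(\delta-1)(\delta^2+1)<m_0$. So the generic point of $C$ is not ordinary, which is a contradiction.
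\end{proof}

\begin{thm}\label{high}
There is a constant $c=c(r,\delta)$ such that, if $X$ has property {\rm(P)}, then for all $q$ and $s$,
$$n-d_s\le z_s\le sq^{\nu-1}\bigl(1+c\sqrt{s/q}\bigr).$$
\end{thm}

\begin{proof}
All implied constants depend only on $r$ and $\delta$. By fact (a) we may assume $s\le q$. Let $Y$ be an $\F_q$-irreducible component of the zero set on $X$ of a form of degree $s$, and let $d=\sigma\delta$ be its degree. The values of $\sigma$ for the various components add up to at most $s$. So it suffices to prove
\begin{equation}\label{goal}
|Y(\F_q)|\le\sigma q^{\nu-1}\bigl(1+O(\sqrt{s/q})\bigr).
\end{equation}
A set of $O(d^2q^{\nu-2})$ points fits within the error term. By fact (a) we may therefore assume that $Y$ is absolutely irreducible, and we may ignore its points outside the affine chart.

By fact (c), there are polynomials $F_1,\ldots,F_{r-\nu+1}$ of degree at most $d$ that vanish on $Y$ and have independent differentials at its generic point. Introduce one more vector $u_0$, and for $P\in Y$ consider the $r$ equations
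$$F_l(x)=0,\qquad u_i\cdot(x-P)=0\quad(1\le i\le\nu-2),\qquad u_0\cdot(x-P)=\tau.$$
Let $\Delta(P,u)$ be their Jacobian determinant at $x=P$. Where $\Delta\ne0$, the scheme $Y\cap L(P,u)$ is a smooth curve near $P$, parametrized by the formal solution $x(\tau)=P+\sum_{i\ge1}c_i\tau^i$. Solving for the $c_i$ in turn shows that for $i<m_0$, the entries of $\Delta^{2i-1}c_i$ are polynomials of degree $O(d)$ in $P$ and $O(1)$ in $u$.

Expand the monomials of degree at most $\delta^2$ in $x(\tau)$ modulo $\tau^{m_0}$. The point $P$ is ordinary on $Y\cap L(P,u)$ exactly when the matrix of coefficients has rank $m_0$. This holds for generic $(P,u)$. Otherwise Proposition~\ref{CB}, with $e=b=\delta$ and $t=\delta^2$, would give a curve of degree less than $\delta$ in $X_K\cap L(P,u)$, contrary to Proposition~\ref{slice}.

Multiply a nonzero maximal minor by a bounded power of $\Delta$. We obtain a polynomial $\Phi(P,u)$ that is divisible by $\Delta$ and does not vanish identically for $P\in Y$. It has degree $O(d)$ in $P$ and $O(1)$ in $u$, and $\Phi(P,u)\ne0$ implies that $P$ is ordinary on $Y\cap L(P,u)$.

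Some coefficient of $\Phi$, viewed as a polynomial in $u$, is nonzero on $Y$. By B\'ezout's theorem and fact (a), it vanishes at $O(d^2q^{\nu-2})$ rational points of $Y$. For each other rational point $P$, we have $\Phi(P,u)=0$ for only a proportion $O(1/q)$ of the $u$ defined over $\F_q$. Since $|Y(\F_q)|=O(dq^{\nu-1})$, we can fix $u$ over $\F_q$ so that $\Phi(P,u)\ne0$ for all but $O(d^2q^{\nu-2})$ points $P\in Y(\F_q)$.

The points with $\Phi(P,u)\ne0$ are distributed among the $q^{\nu-2}$ slices
$$Y\cap\{u_i\cdot x=v_i:\ 1\le i\le\nu-2\},\qquad v\in\F_q^{\nu-2}.$$
Each such point lies on a unique geometric component of its slice. That component is therefore defined over $\F_q$, and it is a curve with an ordinary point. The degrees of the components of a slice add up to at most $d$. By Proposition~\ref{ord}, the number of these points is at most
$$q^{\nu-2}\Bigl(\sigma q\Bigl(1+\frac\gamma m\Bigr)+\frac{md^2}2\Bigr).$$
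Taking for $m$ the least admissible value that is at least $\sqrt{q/s}$ proves \eqref{goal}.
\end{proof}

\begin{cor}
Fix $r$ and $\delta$, and let $q\to\infty$ with $s=o(q)$. For varieties with property {\rm(P)}, no form of degree $s$ vanishes on $X(\F_q)$ without vanishing on $X$, once $q$ is large. Moreover,
$$\frac{d_s}n=1-(1+o(1))\frac sq.$$
\end{cor}

\begin{proof}
The Lang-Weil estimate gives $n\sim q^\nu$. By Theorem~\ref{high} and \eqref{lower}, $z_s\sim sq^{\nu-1}$. In particular $z_s<n$, so $n-d_s=z_s$.
\end{proof}

Thus, throughout the range $s=o(q)$, these codes have asymptotically the same length and the same value of $n-d_s$ as the Reed-Muller codes of degree $s$ on $\PP^\nu$. As $s\to\infty$, their dimension is asymptotically $\delta$ times as large.

\section{Concluding remarks}

Two points are not settled here.
\begin{enumerate}
\item For smooth surfaces with $\NS(X)=\ZZ H$ over arbitrary finite fields, what is the supremum of the $\theta$ such that $z_s\le sM$ whenever $s\le q^\theta$ and $q$ is large in terms of $\delta$? It lies between $1/2$ and $4/5$. Our example with exponent $1/2$ is singular.
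\item What is the best coefficient of $s\sqrt{sq}$ in Corollary~\ref{main}? Theorem~\ref{counter} shows that it is at least $2$ for $\delta=3$ and $\delta=6$. We have not tried to optimize the constants.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ab} N. Arakelian and H. Borges, \emph{Frobenius nonclassicality with respect to linear systems of curves of arbitrary degree}, arXiv:1409.8549.
\bibitem{abhp} Y. Aubry, E. Berardini, F. Herbaut and M. Perret, \emph{Bounds on the minimum distance of algebraic geometry codes defined over some families of surfaces}, arXiv:1912.07450.
\bibitem{ap} Y. Aubry and M. Perret, \emph{A Weil theorem for singular curves}, in Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, 1996, 1--7.
\bibitem{bn} E. Berardini and J. Nardi, \emph{Curves on Frobenius classical surfaces in $\PP^3$ over finite fields}, arXiv:2111.09578.
\bibitem{bgm} A. Bigatti, A. V. Geramita and J. Migliore, \emph{Geometric consequences of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math. Soc. 346 (1994), 203--235.
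\bibitem{bl} R. Blache, A. Couvreur, E. Hallouin, D. Madore, J. Nardi, M. Rambaud and H. Randriam, \emph{Anticanonical codes from del Pezzo surfaces with Picard rank one}, Trans. Amer. Math. Soc. 373 (2020), 5371--5393.
\bibitem{bh} W. Bruns and J. Herzog, \emph{Cohen-Macaulay Rings}, revised ed., Cambridge University Press, 1998.
\bibitem{cd} A. Couvreur and I. Duursma, \emph{Evaluation codes from smooth quadric surfaces and twisted Segre varieties}, Des. Codes Cryptogr. 66 (2013), 291--303.
\bibitem{clp} A. Couvreur, P. Lebacque and M. Perret, \emph{Toward good families of codes from towers of surfaces}, arXiv:2002.02220.
\bibitem{fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{gv} A. Garcia and J. F. Voloch, \emph{Fermat curves over finite fields}, J. Number Theory 30 (1988), 345--356.
\bibitem{k1} D. Koshelev, \emph{Non-split toric codes}, Probl. Inf. Transm. 55 (2019), 124--144.
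\bibitem{k2} D. Koshelev, \emph{Non-split toric BCH codes on singular del Pezzo surfaces}, arXiv:2003.09828.
\bibitem{lr} G. Lachaud and R. Rolland, \emph{On the number of points of algebraic sets over finite fields}, J. Pure Appl. Algebra 219 (2015), 5117--5136.
\bibitem{ls} J. Little and H. Schenck, \emph{Codes from surfaces with small Picard number}, arXiv:1803.00486.
\bibitem{mu} D. Mumford, \emph{Varieties defined by quadratic equations}, in Questions on Algebraic Varieties (C.I.M.E., 1969), Cremonese, 1970, 29--100.
\bibitem{se} J.-P. Serre, \emph{Lettre \`a M. Tsfasman}, Ast\'erisque 198--200 (1991), 351--353.
\bibitem{sv} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) 52 (1986), 1--19.
\bibitem{vz} J. F. Voloch and M. Zarzar, \emph{Algebraic geometric codes on surfaces}, in Arithmetics, Geometry, and Coding Theory (AGCT 2005), S\'emin. Congr. 21, Soc. Math. France, 2010, 211--216.
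\bibitem{wa} W. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 521--560.
\bibitem{z} M. Zarzar, \emph{Error-correcting codes on low rank surfaces}, Finite Fields Appl. 13 (2007), 727--737.
\end{thebibliography}

\end{document}
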